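\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\db}{\bar{\partial}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lmm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title[Optimal localization of Bergman kernels]{The optimal rate of localization for Bergman kernels on complex hyperbolic cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhou's localization principle for the $m$-th Bergman kernel on an asymptotic complex hyperbolic cusp gives errors $O(m^{-\infty})$ when the cusp is cut at depth $O(\sqrt m/\log m)$. We prove an explicit exponential bound at every depth up to $m$, and we construct cusps showing that its exponent is optimal. For globally generated cusps without a finite quotient, the optimal relative error at the tip is $(\pi/4+o(1))^m$. If the cusp is exactly hyperbolic, it is of factorial size instead.
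\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\LL,h)$ be a Hermitian holomorphic line bundle over a K\"ahler manifold $(M,\omega)$ of dimension $n$. For an open set $\Omega\subset M$, write $\HH(\Omega)=H^0_{L^2}(\Omega,\LL^m)$ for the space of holomorphic sections that are square integrable with respect to $h^m$ and $\omega^n/n!$. Its Bergman kernel is $B_\Omega(x,y)$, and $\rho_\Omega(x)=B_\Omega(x,x)$ is the Bergman kernel function. We suppress $m$ from the notation. The localization problem asks how close $B_\Omega$ is to $B_M$ when $m$ is large.

On a compact manifold, the behavior of $\rho_M$ is given by the work of Tian \cite{tian}, Catlin \cite{cat} and Zelditch \cite{zel}. Away from the diagonal there are Agmon type bounds $e^{-c\sqrt m\,\dist(x,y)}$; see \cite{delin,mm,bds}. For smooth metrics, Christ \cite{christ2} improved the rate at a fixed distance to $e^{-A\sqrt{m\log m}}$ for every $A$, which is best possible by \cite{christ1}.

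In a cusp the injectivity radius tends to zero, and $\rho_M$ may be exponentially small. Auvray--Ma--Marinescu \cite{amm1,amm2} and Sun--Sun \cite{sunsun} proved localization on punctured Riemann surfaces, including estimates for the quotient of kernel functions; see also \cite{sun1}. Zhou \cite{zhou} treated asymptotic complex hyperbolic cusps in all dimensions, and J.~Sun \cite{sun2} studied Cheng--Yau metrics. The localization errors in \cite{amm1,amm2,sunsun,zhou} are stated as $O(m^{-\infty})$. For manifolds that are complex hyperbolic everywhere, there are also exact formulas \cite{sun3,ilmm}. The purpose of this paper is to find the true rate in Zhou's theorem.

We use the cusps of \cite{zhou}. Let $(D,\omega_D)$ be a flat Abelian variety of dimension $n-1$, a point if $n=1$, and let $(\LL_D,h_D)$ have curvature $-\omega_D$. On the total space of $\LL_D$ put
$$t=-\log h_D,\qquad V=\{0<t<\infty\},\qquad \omega_V=-\ddb\log t .$$
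Let $\Gamma$ be a finite group of holomorphic isometries of $V$ that acts freely and preserves $t$.

\begin{definition}[Asymptotic complex hyperbolic cusp]\label{defcusp}
An open set $U\cong\{t>a\}/\Gamma$ of $M$, with $a\ge1$, is an asymptotic complex hyperbolic cusp if $\Ric(h)=\omega$ on $U$, and $\LL|_U$ has a holomorphic frame $e_\LL$ with $\|e_\LL\|_h^2=te^u$, where $|\nabla^ku|_{\omega_V}\to0$ as $t\to\infty$ for every $k\geq0$. It has order $\infty$ if all these derivatives are $O(t^{-l})$ for every $l$.
\end{definition}

In \cite{zhou} a decay rate $O(t^{-\alpha})$ is required, which we do not need. Throughout the paper, $U$ is such a cusp, $M$ admits some complete K\"ahler metric, and
$$\Ric(h)\ge\epsilon_0\,\omega,\qquad\Ric(\omega)\ge-\Lambda\omega$$
for constants $\epsilon_0,\Lambda>0$. This covers both the complete and the pseudoconvex manifolds of \cite{zhou}. We write $U_T=\{t>T\}/\Gamma$ and fix $t_0>a$. Zhou's main theorem \cite[Theorem 1.1]{zhou} compares $B_{U_T}$ with $B_M$ on $U_{T'}$, with error $O(m^{-\infty})$, provided that
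\begin{equation}\label{admissible}
T'\le\kappa\frac{\sqrt m}{\log m},\qquad \log\frac{T'}{T}\ge\xi\frac{\log m}{\sqrt m}
\end{equation}
for fixed $\kappa,\xi>0$. We replace these conditions by the following quantity.

\begin{definition}[Localization exponent]
Let $\bar u(t)$ be the average of $u$ over the level set of $t$. Put
$$m'=m-n-1,\qquad \nu(t)=\frac{m'}{t}+m\bar u'(t),\qquad \Psi(T,T')=\int_T^{T'}\dist(\nu(t),\Z)\,dt .$$
Given $A\ge1$ and $\ve\in(0,1)$, put $d=\log(T'/T)$ and
$$\Phi(T,T')=\max\Big\{\min\big\{c_0md^2,\ Ad\sqrt{m\log m}\big\},\ (1-\ve)\Psi(T,T')\Big\}.$$
Here $c_0>0$ is the constant of Proposition \ref{propgauss}. It does not depend on $A$ or $\ve$.
\end{definition}

The levels at which $\nu$ is an integer are the Bohr--Sommerfeld levels of the cusp, where the Fourier modes of holomorphic sections concentrate. Thus $\Psi$ is an Agmon distance for tunnelling between these levels.

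If $\ell$ is a bounded linear functional on $\HH(\Omega')$ and $\Omega\supset\Omega'$, let $\|\ell\|_\Omega$ be its norm on $\HH(\Omega)$, and set
$$E_\ell(\Omega)=\|\ell\|^2_\Omega-\|\ell\|_M^2\ge0 .$$
For evaluation at $x$, this is $\rho_\Omega(x)-\rho_M(x)$. Our main result says that this error contracts as the cut moves out of the cusp.

\begin{thm}\label{thmmain}
Given $A\geq1$ and $\ve\in(0,1)$, there is a constant $C$ with the following property. If $m\ge C$ and $t_0\le T<T'\le m$, then every $\ell\in\HH(U_{T'})^*$ satisfies
$$E_\ell(U_T)\le m^Ce^{-\Phi(T,T')}E_\ell(U_{T'}).$$
\end{thm}

The three estimates of Zhou's theorem then take the following form. Put
$$\tau(x)=\Big(\frac1{t(x)}+\frac{6|\Gamma|}{m}\Big)^{-1}.$$

\begin{thm}\label{thmpoint}
Given $A,\ve$ as above, $k\in\mathbb N$ and $\beta>0$, there is a constant $C$ such that the following hold for $m\ge C$ and $t_0\le T<T'\le m$ with $d\ge3/m$.
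\begin{enumerate}[(i)]
\item If $x\in U_{T'}$ and $y\in U_{t_0}\setminus U_T$, then
$$\|B_M(x,y)\|_{C^k}\le m^Ce^{-\Phi(T,T')/2}\,t(x)^{-\beta}t(y)^{-\beta}.$$
\item If $x,y\in U_{T'}$, then
$$\|B_{U_T}(x,y)-B_M(x,y)\|_{C^k}\le m^Ce^{-\Phi(T,T')}\,t(x)^{-\beta}t(y)^{-\beta}.$$
\item If $\tau(x)\ge T'$, then
$$0\le1-\frac{\rho_M(x)}{\rho_{U_T}(x)}\le m^Ce^{-\Phi(T,T')}.$$
\end{enumerate}
Moreover, if $\Gamma$ is trivial, $\LL_D^{-1}$ is globally generated and $t_0\le T_m=o(m)$, then
\begin{equation}\label{tip}
\sup_{t(x)\ge2m}\Big(1-\frac{\rho_M(x)}{\rho_{U_{T_m}}(x)}\Big)\le\Big(\frac\pi4+o(1)\Big)^m .
\end{equation}
\end{thm}

\begin{rmk}
The errors are $O(m^{-\infty})$ as soon as $d\sqrt{m/\log m}\to\infty$. Under \eqref{admissible}, we have $\tau\ge T'e^{-o(d)}$ on $U_{T'}$, and all three errors are $O(e^{-A(\log m)^{3/2}})$ for every $A$. Deeper in the cusp, $\Psi$ is asymptotic to $(T'-T)/4$; see Lemma \ref{lmmpsi}. The range of depths cannot be enlarged: if $M=V$, $u=0$ and $T\ge m$, then \eqref{kernel} below gives $\rho_M\le\frac12\rho_{U_T}$ on $U_T$.
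\end{rmk}

Next we show that the exponent is optimal in every dimension.

\begin{thm}\label{thmsharp}
Suppose that $\Gamma$ is trivial and $\LL_D^{-1}$ is globally generated. Let $A_m\to\infty$, let $1\le q_m<p_m=o(m)$ be integers, and put $T=m'/p_m$ and $T'=m'/q_m$. Choose $x_m\in V$ with $t(x_m)=(1+1/m)T'$. When $q_m=1$, we also allow $t(x_m)=2m$. Then there is a potential $u$ of order $\infty$ on $M=V$, with $\omega=\omega_V-\ddb u$ complete, such that for infinitely many $m$,
$$\rho_{U_T}(x_m)-\rho_M(x_m)\ge m^{-A_m}\exp\big(-\Psi(T,T')-A_md\sqrt{m\log m}\big)\,\rho_{U_{T'}}(x_m).$$
\end{thm}

Note that $\rho_{U_{T'}}$ dominates both $\rho_{U_T}$ and $\rho_{U_{T'}}-\rho_M$. Hence in Theorem \ref{thmmain} the factor $1-\ve$ cannot be replaced by $1+\ve$, and $A$ cannot be replaced by any prescribed sequence tending to infinity. Taking $q_m=1$ and $A_m=\log m$ shows that the constant $\pi/4$ in \eqref{tip} cannot be decreased.

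\begin{rmk}
In Theorem \ref{thmsharp} the cut $T$ tends to infinity, although it may do so arbitrarily slowly. For bounded $T$, Proposition \ref{propchain} gives the same kind of lower bound, but with a potential that depends on $m$ and tends to zero in $C^\infty$. We do not construct a single cusp in that case.
\end{rmk}

When the cusp is exactly hyperbolic, as it is for ball quotients, localization is much faster. The next theorem sharpens the quotient estimate of \cite[Theorem 1.3]{zhou}.

\begin{thm}\label{thmexact}
Suppose that $u=0$ on $U=U_a$. Then for large $m$ and $\tau=\tau(x)\ge t_0$,
\begin{equation}\label{exact1}
\Big|\frac{\rho_M(x)}{\rho_{V/\Gamma}(x)}-1\Big|\le m^C\Big(\frac{4a\tau}{(a+\tau)^2}\Big)^m .
\end{equation}
If $\Gamma$ is trivial, $\LL_D^{-1}$ is globally generated and $t(x)\ge2m$, then
\begin{equation}\label{exact2}
\Big|\frac{\rho_M(x)}{\rho_{V}(x)}-1\Big|\le m^C\,\frac{a^m}{m!}.
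\end{equation}
For such $\Gamma$ and $\LL_D$, the manifold $M=U$ attains \eqref{exact2} up to a power of $m$, and likewise \eqref{exact1} when $t(x)$ stays bounded.
\end{thm}

The proof of Theorem \ref{thmmain} starts from the identity \eqref{identity}, which writes $E_\ell(U_T)$ as the inner product of two sections that are holomorphic except along the two cuts. We estimate this inner product in two ways. The first uses Tian's peak sections \cite{tian}, together with Christ's idea \cite{christ2} of iterating a Gaussian bound at the scale $\sqrt{\log m/m}$. The second is an Agmon type argument on the Fourier modes used in \cite{amm1,sunsun,zhou}.

Section \ref{secprel} contains the $L^2$ estimate and the local geometry of the cusp, and Section \ref{secmodel} treats the Fourier modes. Theorems \ref{thmmain} and \ref{thmpoint} are proved in Section \ref{secloc}, and Theorems \ref{thmsharp} and \ref{thmexact} in Section \ref{secspecial}.

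\section{Preliminaries}\label{secprel}

From now on $m$ is large. The letters $C,c$ denote positive constants that are independent of $m,T,T',\ell$ and of the points involved.

We use H\"ormander's estimate in Demailly's form.

\begin{prop}[{\cite[Th\'eor\`eme 5.1]{dem}}]\label{propL2}
Suppose that $M$ admits a complete K\"ahler metric. Let $\psi$ be a bounded quasi-plurisubharmonic function with $m\Ric(h)+\Ric(\omega)+\ddb\psi\ge\lambda\omega$ for a constant $\lambda>0$. For every $\db$-closed $\LL^m$-valued $(0,1)$-form $\zeta\in L^2$, there is a section $v$ with $\db v=\zeta$ and $\|e^{-\psi/2}v\|^2\le\lambda^{-1}\|e^{-\psi/2}\zeta\|^2$.
\end{prop}

Suppose that $R\in L^2(M,\LL^m)$ is orthogonal to $\HH(M)$, and that $f$ and $\db f$ are in $L^2$. Solving $\db v=\db f$ gives $\langle R,f\rangle=\langle R,v\rangle$, and so
\begin{equation}\label{dual}
|\langle R,f\rangle|\le\lambda^{-1/2}\,\|e^{\psi/2}R\|\,\|e^{-\psi/2}\db f\| .
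\end{equation}
For $\psi=0$ we may take $\lambda=\epsilon_0m/2$.

Let $X$ be the unit circle bundle of $\LL_D$, with connection form $\vartheta$ and rotation field $\partial_\theta$. The map $(\xi,t)\mapsto e^{-t/2}\xi$ identifies $X\times(0,\infty)$ with $V$, and
\begin{equation}\label{metric}
\omega_V=\frac{\omega_D}{t}+\frac{\sqrt{-1}\,\partial t\wedge\db t}{t^2},\qquad g_V=\frac{dt^2}{2t^2}+\frac{g_D}{t}+\frac{2\vartheta^2}{t^2}.
\end{equation}
The group $\Gamma$ commutes with the flows of $\nabla t$ and $J\nabla t$. So it acts on the factor $X$ and commutes with the rotations. For $T>a$, the metrics $\omega$ and $\omega_V$ are comparable on $\{t\ge T\}$, so this set is complete and closed in $M$.

\begin{lmm}\label{lmmchart}
There is $r_0>0$ such that each $y$ with $t(y)\ge t_0$ is the center of a local biholomorphism $\iota_y:\{|z|<r_0\}\to U$ with the following properties, uniformly in $y$.
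\begin{enumerate}[(i)]
\item The bundle $\iota_y^*\LL$ has a frame $e_y$ with $\|e_y\|^2=e^{-\varphi}$, where $\varphi=|z|^2+O(|z|^3)$ is bounded in every $C^k$ norm.
\item We have $|\log (t\circ\iota_y)-\log t(y)|\le C|z|$.
\item Distinct points with the same image are at distance at least $c/t(y)$. In particular, $\iota_y$ is at most $Ct(y)^{2n}$-to-one.
\end{enumerate}
\end{lmm}

\begin{proof}
The universal cover of $V$ is complex hyperbolic space, which is homogeneous, and $u$ has bounded derivatives. Restrict the covering map to a ball of fixed radius. A linear change of coordinates, together with multiplication of the frame by the exponential of a quadratic polynomial, gives (i). Property (ii) follows from \eqref{metric}. Also by \eqref{metric}, a non-contractible loop near the level $t$ has length at least $c/t$, which gives (iii).
\end{proof}

Apply the Cauchy estimates on $\{|z|<c/m\}$. For a section $S$ that is holomorphic on the layer $Y=\{|\log(t/t(y))|<1/(2m)\}$, we get
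\begin{equation}\label{cauchy}
\|\nabla^kS(y)\|\le m^{C_k}\,t(y)^n\,\|S\|_{L^2(Y)} .
\end{equation}

The next lemma shows that every cusp is radial up to a rapidly decaying error.

\begin{lmm}\label{lmmradial}
For every $k$ we have $u-\bar u=O(t^{-k/2})$. Moreover, $t\bar u'$ and $t^2\bar u''$ tend to zero as $t\to\infty$.
\end{lmm}

\begin{proof}
Let $Y_1,\dots,Y_{2n-2}$ be the horizontal lifts to $X$ of a parallel orthonormal frame of $D$, and let $Y_{2n-1}=\partial_\theta$. The fields $t\partial_t$, $t^{1/2}Y_1,\dots,t^{1/2}Y_{2n-2}$, $tY_{2n-1}$ form an orthogonal frame with constant lengths and constant structure coefficients. Hence $|Y_{i_1}\cdots Y_{i_k}u|\le C_kt^{-k/2}$.

Since $X$ is compact and connected, a function $f$ with mean zero on $X$ satisfies $\sup|f|\le C\max_i\sup|Y_if|$. Each $Y_if$ again has mean zero, because $Y_i$ is divergence free. Applying this inequality $k$ times proves the first claim. The second follows by averaging $t\partial_tu$ and $t^2\partial_t^2u$.
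\end{proof}

\section{Bergman kernels on the cusp}\label{secmodel}

\subsection{Fourier modes}
Put $T_1=m^{1/4}$ and $G(t)=m'\log t+m\bar u(t)$, so that $G'=\nu$. By Lemma \ref{lmmradial},
\begin{equation}\label{nu}
\nu(t)=(1+o(1))\frac mt,\qquad\nu'(t)=-(1+o(1))\frac m{t^2}\qquad\text{as }\min\{m,t\}\to\infty .
\end{equation}
Let $d\xi$ be a suitable constant multiple of the Riemannian measure on $X/\Gamma$. By \eqref{metric} and Lemma \ref{lmmradial},
\begin{equation}\label{density}
\|e_\LL\|^{2m}\frac{\omega^n}{n!}=(1+\eta)\,e^{G(t)}dt\,d\xi,\qquad\sup_{t\ge T_1}|\eta|=o(1).
\end{equation}
We write $\langle\cdot,\cdot\rangle_0$ and $\|\cdot\|_0$ for the inner product and norm given by $e^Gdt\,d\xi$.

Sections of $\LL_D^{-q}$ define functions on $X$ of weight $q$ under rotation. Let $\OO_q$ be the space of the $\Gamma$-invariant functions obtained from holomorphic sections, and let $\varrho_q(\xi)$ be its Bergman kernel function. By Laurent expansion in the fibres, an element of $\HH(U_T)$ has the form
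$$e_\LL^m\sum_{q\ge1}e^{-qt/2}f_q(\xi),\qquad f_q\in\OO_q;$$
see \cite[Section 3]{zhou}. The modes $q\le0$ are not square integrable. Different modes are orthogonal on each level set of $t$. Therefore, for $T\ge T_1$ and $x=(\xi,t)\in U_T$,
\begin{equation}\label{kernel}
\rho_{U_T}(x)=(1+o(1))\,\|e_\LL(x)\|^{2m}\sum_{q\ge1}\frac{\varrho_q(\xi)e^{-qt}}{Z_q(T)},\qquad Z_q(T)=\int_T^\infty e^{G(s)-qs}ds .
\end{equation}

For $1\le q\le\nu(2T_1)$, define $t_q$ by $\nu(t_q)=q$, and write
$$e^{G(s)-qs}=\mu_qe^{-I_q(s)},\qquad I_q(s)=\int_{t_q}^s(q-\nu).$$
The function $I_q$ is convex on $[T_1,\infty)$, with minimum $0$ at $t_q\le2m$. By \eqref{nu} we have $I_q(2t_q)\ge1$, and so
\begin{equation}\label{laplace}
Z_q(T_1)\le Cm\,\mu_q,\qquad I_q(s)\le1\quad\text{for }|s-t_q|\le2t_q/m .
\end{equation}
If $u=0$, then $\eta=0$ and $t_q=m'/q$. In that case \eqref{kernel} is exact for all $T\ge0$, and \eqref{laplace} holds for all $q$ with $T_1$ replaced by $0$.

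\begin{lmm}\label{lmmrho}
We have $\varrho_q\le Cq^{n-1}$ for all $q$, and $\varrho_q\ge cq^{-C}$ when $2|\Gamma|$ divides $q$. If $\Gamma$ is trivial and $\LL_D^{-1}$ is globally generated, then $\varrho_q\ge c$ for all $q\ge1$.
\end{lmm}

\begin{proof}
The Bergman kernel function of $H^0(D,\LL_D^{-j})$ is comparable to $j^{n-1}$ for large $j$ \cite{tian,zel}. It is positive for all $j\ge2$, since $\LL_D^{-j}$ is then globally generated by Lefschetz's theorem. This gives the first and the last claim.

For the second, let $q=j|\Gamma|$ with $j\geq2$, and choose a random unit vector $\sigma$ in $H^0(D,\LL_D^{-j})$, a space of dimension at most $Cj^{n-1}$. At any point, $|\sigma|^2\le s$ with probability at most $Cs$. So some $\sigma$ satisfies $|\sigma|\ge c$ on the whole orbit $\Gamma\xi$. The product $\prod_{g\in\Gamma}\sigma\circ g$ lies in $\OO_q$, has modulus at least $c$ at $\xi$, and is bounded by $Cj^C$.
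\end{proof}

\begin{lmm}\label{lmmfunctional}
Let $t_0\le T'\le m$ and $t(x)\ge(1+1/m)T'$. Let $\ell(S)$ be a component of $\nabla^kS(x)$ in unitary frames. Then $\|\ell\|_{U_{T'}}\le m^Ct(x)^{-\beta}$, where $C$ depends on $k$ and $\beta$.
\end{lmm}

\begin{proof}
Write $t=t(x)$. For $t\le m^2$, use \eqref{cauchy}. For $t>m^2$, the mass of any mode on $[t/2,2t]$ is at most its mass on $[m,m+1]$ multiplied by
$$2t\,e^{G(2t)-G(m)}e^{-(t/2-m-1)}\le e^{-t/4}.$$
Here we used $G(2t)-G(m)\le2m\log(2t/m)$. Now apply \eqref{density} and \eqref{cauchy}.
\end{proof}

\subsection{Asymptotic behavior of the exponent}

\begin{lmm}\label{lmmpsi}
Let $T<T'$ depend on $m$, and let $m\to\infty$.
\begin{enumerate}[(i)]
\item If $T\to\infty$, $T'=o(m)$ and $m/T-m/T'\to\infty$, then $\Psi(T,T')=(\frac14+o(1))(T'-T)$.
\item If $T=o(m)$ and $T'=(1+o(1))m$, then $\Psi(T,T')=(\log\frac4\pi+o(1))m$.
\end{enumerate}
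\end{lmm}

\begin{proof}
In (ii) we may assume $T\to\infty$, since the integrand of $\Psi$ is bounded. By \eqref{nu}, the substitution $y=\nu(t)$ gives
$$\Psi(T,T')=(1+o(1))\,m\int_{\nu(T')}^{\nu(T)}\dist(y,\Z)\frac{dy}{y^2}.$$
The mean value of $\dist(\cdot,\Z)$ is $1/4$, which yields (i). For (ii), Wallis' product gives
\[\int_1^\infty\dist(y,\Z)\frac{dy}{y^2}=\sum_{q\ge1}\log\frac{(2q+1)^2}{4q(q+1)}=\log\frac4\pi .\qedhere\]
\end{proof}

\section{Localization of Bergman kernels}\label{secloc}

\subsection{Localization of peak sections}
Let $\Omega'\subset\Omega\subset M$ be open, and let $\ell\in\HH(\Omega')^*$. Let $K_\Omega\in\HH(\Omega)$ be the Riesz representative of $\ell$, extended by zero to $M$. Up to normalization, this is the peak section of $\ell$. Put
$$R_\Omega=K_\Omega-K_M .$$
This section is holomorphic away from $\partial\Omega$, and it equals $-K_M$ outside $\Omega$. For $S\in\HH(M)$ we have $\langle S,K_\Omega\rangle=\ell(S)=\langle S,K_M\rangle$, so $R_\Omega\perp\HH(M)$. It follows that
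$$\langle R_\Omega,R_{\Omega'}\rangle=\langle R_\Omega,K_{\Omega'}\rangle=\ell(K_\Omega)-\ell(K_M).$$
Applying this also with $\Omega'=\Omega$, we obtain
\begin{equation}\label{identity}
E_\ell(\Omega)=\|R_\Omega\|^2=\langle R_\Omega,R_{\Omega'}\rangle .
\end{equation}

Let $0\le\chi\le1$ be a Lipschitz function that is supported in $\Omega$ and equals $1$ near $\overline{\Omega'}$. Split the last term of \eqref{identity} as $\langle\chi R_\Omega,R_{\Omega'}\rangle+\langle R_\Omega,(1-\chi)R_{\Omega'}\rangle$. The cut-off removes the jump in each term, so \eqref{dual} gives
\begin{equation}\label{split}
E_\ell(\Omega)\le\frac C{\sqrt m}\Big(\|R_{\Omega'}\|\,\|R_\Omega\,\db\chi\|+\|R_\Omega\|\,\|R_{\Omega'}\,\db\chi\|\Big).
\end{equation}
This already yields a contraction for arbitrary open sets, with no assumption on the local geometry.

\begin{prop}\label{propgeneral}
Let $\delta=\dist(\Omega',M\setminus\Omega)$. Then $E_\ell(\Omega)\le e^{1-c\sqrt m\,\delta}E_\ell(\Omega')$, where $c$ depends only on $\epsilon_0$.
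\end{prop}

\begin{proof}
Choose $\chi$ with $|d\chi|\le2/\delta$. Then \eqref{split} gives $\|R_\Omega\|\le C(\sqrt m\,\delta)^{-1}\|R_{\Omega'}\|$. Hence $E_\ell(\Omega)\le e^{-1}E_\ell(\Omega')$ whenever $\delta\ge C_1/\sqrt m$. Iterate this over the $jC_1/\sqrt m$-neighborhoods of $\Omega'$, for $j=1,2,\dots$, and use that $E_\ell$ decreases as the open set grows.
\end{proof}

We abbreviate $K_{U_T}$, $R_{U_T}$ and $E_\ell(U_T)$ to $K_T$, $R_T$ and $E(T)$. Let $Y_T=\{T<t<(1+1/m)T\}$. For $f\in\HH(U_T)$, choose a cut-off $\chi(t)$ that rises from $0$ to $1$ inside $Y_T$, with $|\db\chi|\le Cm$. Write $f=\chi f+(1-\chi)f$ and apply \eqref{dual} to the first term. We get
\begin{equation}\label{collar}
|\langle R_T,f\rangle_{U_T}|\le C\sqrt m\,\|R_T\|\,\|f\|_{L^2(Y_T)} .
\end{equation}
In particular, $f=K_T$ gives
\begin{equation}\label{collar2}
E(T)\le Cm\,\|K_T\|^2_{L^2(Y_T)} .
\end{equation}

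\subsection{Gaussian decay at short distances}

\begin{lmm}\label{lmmlocal}
There is a constant $C_0=C_0(n)$ such that the following holds for every $N$ and $m\ge m_0(N)$. Let $t_0\le t(y)\le m$ and $1\le r^2\le N\log m$. Suppose that $R\in L^2(M,\LL^m)$ is orthogonal to $\HH(M)$ and holomorphic on $\iota_y(\{|z|<r/\sqrt m\})$. Then
$$\|R(y)\|\le m^{C_0}e^{-r^2/16}\|R\| .$$
\end{lmm}

\begin{proof}
Put $\zeta=\sqrt m\,z$ and $\iota_y^*R=f(\zeta)e_y^m$. Let $\gamma$ be the probability measure on $\mathbb C^n$ with density $\pi^{-n}e^{-|\zeta|^2}$, and write $\|e_y\|^{2m}\omega^n/n!=(2\pi/m)^nW\,d\gamma$. Fix an integer $l\ge N$. On $\{|\zeta|<r\}$, Taylor's formula gives $1/2\le W\le2$ and
$$W=\sum_{j<l}m^{-j/2}w_j+O\big(m^{-l/2}(1+|\zeta|)^{3l}\big).$$
Here $w_0=1$, and $w_j$ is a polynomial in $\zeta,\bar\zeta$ of degree at most $3j$ with bounded coefficients.

Let $\Pi$ be the orthogonal projection of $L^2(\gamma)$ onto the entire functions. It maps polynomials to holomorphic polynomials of no larger degree. Define
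$$P_0=1,\qquad P_j=-\Pi\Big(\sum_{i=1}^jw_iP_{j-i}\Big),\qquad P=\sum_{j<l}m^{-j/2}P_j .$$
Then
$$WP=1+\sum_{0<j<l}m^{-j/2}Q_j+O\big(m^{-l/2}(1+|\zeta|)^{C_l}\big),$$
where $Q_j=\sum_{i=0}^jw_iP_{j-i}$ has degree at most $3j$ and satisfies $\Pi Q_j=0$.

Let $\chi$ be a radial cut-off that is supported in $\{|\zeta|<r\}$ and equals $1$ on $\{|\zeta|\le r/2\}$. Let $\|f\|$ be the $L^2(\gamma)$ norm on $\{|\zeta|<r\}$. By rotational symmetry, only the Taylor coefficients $f_\alpha$ with $|\alpha|\le3j$ contribute to $\int\chi f\bar Q_j\,d\gamma$. These satisfy $|f_\alpha|\le C_l\|f\|$, and
$$\int\chi\,\zeta^\alpha\bar Q_j\,d\gamma=-\int(1-\chi)\zeta^\alpha\bar Q_j\,d\gamma=O(e^{-r^2/8}).$$
Since $m^{-l/2}\le e^{-r^2/2}$, we conclude that
\begin{equation}\label{reproduce}
\Big|f(0)-\int\chi f\bar P\,W\,d\gamma\Big|\le C_le^{-r^2/8}\|f\| .
\end{equation}

Let $s$ be the push-forward of $\chi Pe_y^m$ under $\iota_y$, obtained by summing over preimages. The integral in \eqref{reproduce} equals $(m/2\pi)^n\langle R,s\rangle$. By Lemma \ref{lmmchart}(iii),
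$$\|\db s\|\le C_lm^{C}e^{-r^2/16},\qquad\|f\|\le m^C\|R\|,$$
with $C$ depending only on $n$. Now bound $\langle R,s\rangle$ by \eqref{dual}, and take $m$ larger than the constants depending on $l$.
\end{proof}

\begin{prop}\label{propgauss}
There are constants $c_0,C>0$ such that, for every $A\geq1$, all $m\ge m_0(A)$ and all $t_0\le T<T'\le m$,
$$E(T)\le m^C\exp\big(-\min\{c_0md^2,\ Ad\sqrt{m\log m}\}\big)E(T').$$
\end{prop}

\begin{proof}
Put $\delta=\sqrt{N\log m/m}$, and suppose first that $d\le\delta$. We claim that
\begin{equation}\label{onestep}
E(T)\le m^{C_1}e^{-c_0md^2}E(T'),
\end{equation}
where $C_1$ and $c_0$ do not depend on $N$. If $md^2$ is bounded, this follows from $E(T)\le E(T')$.

Otherwise let $Y=\{Te^{d/3}\le t\le Te^{2d/3}\}$, a set of bounded volume. Both $R_T$ and $R_{T'}$ are holomorphic on $\{T<t<T'\}$. By Lemma \ref{lmmchart}(ii), Lemma \ref{lmmlocal} applies to both of them at each point of $Y$, with $r=c\sqrt m\,d$. Insert the resulting bounds in \eqref{split}, with $\db\chi$ supported in $Y$ and $|\db\chi|\le C/d$. This proves \eqref{onestep}.

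Now choose $N\ge\max\{2C_1/c_0,(4A/c_0)^2\}$. If $d>\delta$, apply \eqref{onestep} on $\lfloor d/\delta\rfloor$ consecutive intervals of logarithmic length $\delta$. The total factor is at most
\[\exp\big(-\tfrac12c_0m\delta^2\lfloor d/\delta\rfloor\big)\le\exp\big(-\tfrac14c_0d\sqrt{Nm\log m}\big)\le\exp\big(-Ad\sqrt{m\log m}\big).\qedhere\]
\end{proof}

\subsection{Tunnelling between Bohr--Sommerfeld levels}

\begin{prop}\label{proptunnel}
For $\ve\in(0,1)$, $m\ge m_0(\ve)$ and $T_1\le T<T'\le m$,
$$E(T)\le C_\ve\,m^2e^{-(1-\ve)\Psi(T,T')}E(T').$$
\end{prop}

\begin{proof}
Let $\varkappa(y)=\min\{\dist(y,\Z),(y-\frac14)_+\}$ for $y>0$. This function is $1$-Lipschitz and at most $\min\{y,\frac12\}$. It equals $\dist(y,\Z)$ for $y\ge\frac34$. Define $\psi=0$ on $M\setminus U_T$, and
$$\psi(t)=(1-\ve)\int_T^t\varkappa(\nu(s))\,ds\qquad\text{on }U_T .$$
By \eqref{nu}, $\psi$ is bounded and $\psi(T')=(1-\ve)\Psi(T,T')$.

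\smallskip
{\em Part 1: the weight $\psi$ is admissible in \eqref{dual}.} On $U_T$ we have
$$\ddb\psi=-\psi'\omega_D+\psi''\sqrt{-1}\,\partial t\wedge\db t,\qquad0\le\psi'\le(1-\ve)\nu,\qquad|\psi''|\le(1-\ve)|\nu'|.$$
At $t=T$ the derivative $\psi'$ jumps upward, which contributes a positive current. By \eqref{metric} and \eqref{nu}, $\ddb\psi\ge-(1-\ve)(1+o(1))m\omega$. Since $\Ric(h)=\omega$ on $U$, inequality \eqref{dual} holds with $\lambda=c_\ve m$.

\smallskip
{\em Part 2: $\psi$ is almost constant on each mode.} Let $s_q$ be the maximum point of $G(t)-qt$ on $[T,\infty)$, and let $I(t)=\int_{s_q}^t(q-\nu)$. Then $I$ is convex and nonnegative on $[T,\infty)$. Since $|I'|\ge\dist(\nu,\Z)$, we have
$$|\psi(t)-\psi(s_q)|\le(1-\ve)I(t).$$
Convexity gives $I(s_q+\ve s)\le\ve I(s_q+s)$, and hence $\int_T^\infty e^{-\ve I}\le\ve^{-1}\int_T^\infty e^{-I}$. So every section $F$ of mode $q$ on $U_T$ satisfies
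\begin{equation}\label{modeweight}
\|e^{\pm\psi/2}F\|_0^2\le\ve^{-1}e^{\pm\psi(s_q)}\|F\|_0^2 .
\end{equation}

\smallskip
{\em Part 3: decay of $R_T$.} Decompose $R_T|_{U_T}=\sum_qF_q$ into modes, and put
$$f=\sum_qe^{\psi(s_q)}F_q\in\HH(U_T),\qquad\Sigma=\sum_qe^{\psi(s_q)}\|F_q\|_0^2=\langle R_T,f\rangle_0 .$$
By \eqref{modeweight}, both $\|e^{\psi/2}R_T\|_0^2$ and $\|e^{-\psi/2}f\|_0^2$ are at most $\Sigma/\ve$. By \eqref{density},
$$|\langle R_T,f\rangle_{U_T}-\Sigma|\le\sup_{U_T}|\eta|\cdot\Sigma/\ve\le\Sigma/2 .$$
On $Y_T$ we have $\psi\le1$. So \eqref{collar} gives $\Sigma\le C\sqrt m\,\|R_T\|(\Sigma/\ve)^{1/2}$, and therefore
\begin{equation}\label{decay}
\|e^{\psi/2}R_T\|^2_{L^2(M)}\le C_\ve\,m\,E(T).
\end{equation}

\smallskip
{\em Part 4: conclusion.} Choose $\chi(t)$ vanishing for $t\le(1-1/m)T'$ and equal to $1$ near $\{t\ge T'\}$, with $|\db\chi|\le Cm$. On its support, $\psi\ge\psi(T')-1$. By \eqref{identity},
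$$E(T)=\langle R_T,\chi R_{T'}\rangle+\langle R_T,(1-\chi)R_{T'}\rangle .$$
Estimate the first term by the Cauchy--Schwarz inequality, and the second by \eqref{dual} with the weight $\psi$. We obtain
$$E(T)\le C_\ve\sqrt m\,\|e^{\psi/2}R_T\|\,e^{-\psi(T')/2}\|R_{T'}\| .$$
Together with \eqref{decay}, this proves the proposition.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmmain}}]
Let $\Phi_1=\min\{c_0md^2,Ad\sqrt{m\log m}\}$ and $\Psi=\Psi(T,T')$. By Proposition \ref{propgauss}, we may assume that $\Psi\ge\Phi_1$, and it remains to obtain the factor $e^{-(1-\ve)\Psi}$.

Let $T_2$ be the point of $[T,T']$ nearest to $T_1$. For large $m$,
$$\Psi(T,T_2)\le m^{1/4}d\le1+\tfrac\ve2\Phi_1\le1+\tfrac\ve2\Psi,$$
as one sees by separating the cases $d\le m^{-1/4}$ and $d>m^{-1/4}$. Hence $(1-\frac\ve2)\Psi(T_2,T')\ge(1-\ve)\Psi-1$. Now use $E(T)\le E(T_2)$ and, if $T_2<T'$, apply Proposition \ref{proptunnel} on $[T_2,T']$ with $\ve/2$ in place of $\ve$.
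\end{proof}

\subsection{Pointwise estimates}
To estimate quotients, we need a rough comparison that remains valid where $\rho_M$ is exponentially small.

\begin{lmm}\label{lmmrough}
If $\tau(x)\ge t_0$, then $0<\rho_{U_{\tau(x)}}(x)\le m^C\rho_M(x)$. If $\Gamma$ is trivial, $\LL_D^{-1}$ is globally generated and $t(x)\ge2m$, the same holds with $(1-1/m)t_1$ in place of $\tau(x)$.
\end{lmm}

\begin{proof}
Write $x=(\xi,t)$. Positivity is clear from Lemma \ref{lmmrho}.

Suppose that $t\le m^{1/3}$. Then $\rho_{U_{\tau(x)}}(x)\le m^C$ by Lemma \ref{lmmfunctional}. The chart $\iota_x$ is injective on $\{|z|<cm^{-1/3}\}$. Cutting off $e_x^m$ in this ball gives a section $f$ with $\|f(x)\|=1$, $\|f\|\le C$ and $\|\db f\|\le e^{-cm^{1/3}}$. Solve $\db v=\db f$ by Proposition \ref{propL2}. Then $v$ is holomorphic near $x$, and the mean value inequality gives $\|v(x)\|\le1/2$. The section $f-v$ shows that $\rho_M(x)\ge c$.

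Suppose now that $t>m^{1/3}$. Let $p$ be the least multiple of $2|\Gamma|$ with $p\ge\nu(t)$; in the second assertion take $p=1$. Then $t_p\le t$, and $\varrho_p(\xi)\ge m^{-C}$ by Lemma \ref{lmmrho}. Put $T'=(1-1/m)t_p$. In the first assertion, \eqref{nu} gives $1/t_p-1/t\le4|\Gamma|/m$, and so $T'\ge\tau(x)$. It therefore suffices to bound $\rho_{U_{T'}}(x)$.

For $q\le p$ we have $t_q\ge T'$, so $Z_q(T')\ge m^{-C}Z_q(T_1)$ by \eqref{laplace}. For $q>p$, integrate only over $[T',(1-\frac1{2m})t_p]$ to get
$$Z_q(T')\ge m^{-C}e^{-(q-p)(1-\frac1{2m})t_p}Z_p(T_1).$$
Since $t\ge t_p\ge1$, it follows that
$$\sum_{q>p}\frac{\varrho_q(\xi)e^{-qt}}{Z_q(T')}\le m^C\frac{e^{-pt}}{Z_p(T_1)}\sum_{q>p}q^{n-1}e^{-\frac{q-p}{2m}}\le m^{C'}\frac{\varrho_p(\xi)e^{-pt}}{Z_p(T_1)} .$$
By \eqref{kernel}, $\rho_{U_{T'}}(x)\le m^C\rho_{U_{T_1}}(x)$. Finally, $T'\ge2T_1$, so Proposition \ref{propgeneral} gives
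$$\rho_{U_{T_1}}(x)-\rho_M(x)\le e^{1-c\sqrt m}\rho_{U_{T'}}(x)\le\tfrac12\rho_{U_{T_1}}(x).$$
Thus $\rho_{U_{T_1}}(x)\le2\rho_M(x)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmpoint}}]
Put $T_+=(1+1/m)T$ and $T_-'=T'/(1+1/m)$. Replacing $(T,T')$ by $(T_+,T'_-)$ changes $\Phi$ by a bounded amount. Let $\ell_x$ be a component of a derivative of order at most $k$ at $x\in U_{T'}$. Theorem \ref{thmmain} and Lemma \ref{lmmfunctional} give
\begin{equation}\label{Ebound}
E_{\ell_x}(U_T)\le E_{\ell_x}(U_{T_+})\le m^Ce^{-\Phi(T,T')}t(x)^{-2\beta}.
\end{equation}

For (i), each component of a derivative of $B_M(x,y)$ is, up to conjugation, a component of a derivative at $y$ of the representative $K_M$ of some $\ell_x$. Outside $U_{T_+}$ we have $K_M=-R_{T_+}$. So (i) follows from \eqref{cauchy}, \eqref{identity} and \eqref{Ebound}, since $t(y)\le m$.

For (ii), each component of a derivative of $B_{U_T}-B_M$ at $(x,y)$ is the inner product of the sections $R_T$ attached to some $\ell_x$ and $\ell_y$. Its modulus is at most $(E_{\ell_x}(U_T)E_{\ell_y}(U_T))^{1/2}$, and \eqref{Ebound} applies.

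For (iii), Theorem \ref{thmmain} and Lemma \ref{lmmrough} give
$$0\le\rho_{U_T}(x)-\rho_M(x)\le m^Ce^{-\Phi(T,T')}\rho_{U_{T'}}(x)\le m^{C'}e^{-\Phi(T,T')}\rho_M(x).$$
To prove \eqref{tip}, use the same inequalities with $T'=\min\{m,(1-1/m)t_1\}=(1+o(1))m$. Then apply Lemma \ref{lmmpsi}(ii), and let $\ve\to0$.
\end{proof}

\section{Bergman kernels in two special cases}\label{secspecial}

\subsection{Cusps with the slowest localization}
In this subsection $\Gamma$ is trivial and $\LL_D^{-1}$ is globally generated. The symbols $\nu=m'/t$, $t_q$, $I_q$, $Z_q$, $\Psi$ and $\langle\cdot,\cdot\rangle_0$ refer to $u=0$. We place thin perturbations between the Bohr--Sommerfeld levels, each of which passes a part of the peak section on to a higher mode.

\begin{prop}\label{propchain}
There is $N_0$ such that the following holds for large $m$ and $N_0\le N\le\log m$. Let $1\le q<p\le m'/2$, $T=m'/p$ and $T'=m'/q$. Let $t(x)=(1+1/m)T'$, or let $q=1$ and $t(x)=2m$. Then there is a smooth function $u$, supported in $\{T<t<T'\}$, with $|\nabla^ku|\le C_km^{C(k+1)-N}$ for all $k$, such that the metrics defined by $u$ satisfy
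$$\rho_{U_T}(x)-\rho_{U_{T/2}}(x)\ge m^{-4N}\exp\big(-\Psi(T,T')-7d\sqrt{Nm\log m}\big)\rho_{U_{T'}}(x).$$
\end{prop}

\begin{proof}
We work in $\HH(U_{T/2})$ with the norm $\|\cdot\|_0$, and $\|\cdot\|_J$ denotes the corresponding norm over a subset $J$. Constants $C$ do not depend on $N$.

For a potential $u$, define $\eta_u$ by $1+\eta_u=e^{mu}(\omega_V-\ddb u)^n/\omega_V^n$, and define the operator $\mathcal T_u$ by $\langle\mathcal T_uf,g\rangle_0=\langle\eta_uf,g\rangle_0$. If $u$ vanishes near $x$, the representative of evaluation at $x$ is
$$K^u=(1+\mathcal T_u)^{-1}K^0 .$$
Write $K^u_j$ for its component of mode $j$. If $u$ and $v$ have disjoint supports, then $\mathcal T_{u+v}=\mathcal T_u+\mathcal T_v$.

\smallskip
{\em Part 1: the initial mode.} We claim that
\begin{equation}\label{start}
\|K^0_q\|_0^2\ge m^{-C}\rho_{U_{T'}}(x)\ge m^{-C}\|K^0\|_0^2 .
\end{equation}
The second inequality is monotonicity in the domain. For the first, note that $\|K^0_q\|^2_0$ is the $q$-th term in \eqref{kernel} for the domain $U_{T/2}$. If $t(x)=(1+1/m)T'$, this term is at least $m^{-C}$ by \eqref{laplace}, while $\rho_{U_{T'}}(x)\le m^C$ by Lemma \ref{lmmfunctional}. If $q=1$ and $t(x)=2m$, integration over $[T',T'+1]$ gives $Z_j(T')\ge m^{-C}e^{-(j-1)m}Z_1(0)$ for all $j$. Summing over $j$ in \eqref{kernel} proves the claim.

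\smallskip
{\em Part 2: the chain of modes.} Put $\delta=\sqrt{N\log m/m}$ and $q_0=q$. Define $q_i=\min\{p,\lceil(1+\delta)q_{i-1}\rceil\}$ until $q_L=p$. Then $L\le1+2d/\delta$. Define $s_i$ by $\nu(s_i)=(q_{i-1}+q_i)/2$. The layers $J_i=\{s_i-m^{-4}\le t\le s_i\}$ lie in $\{t_{q_i}<t<t_{q_{i-1}}\}$, so they are disjoint.

Each gap $q_i-q_{i-1}$ is either $1$ or at most $2\delta q_{i-1}$. Hence the numbers $\Psi_i=I_{q_{i-1}}(s_i)+I_{q_i}(s_i)$ satisfy
\begin{equation}\label{cost}
\sum_{i=1}^L\Psi_i=\int_T^{T'}\dist(\nu,\{q_0,\dots,q_L\})\,dt\le\Psi(T,T')+\delta md .
\end{equation}
We shall construct $u_i=u_{i-1}+v_i$, with $u_0=0$, $v_i$ supported in $J_i$ and $|\nabla^kv_i|\le C_km^{C(k+1)-N}$, such that
\begin{equation}\label{step}
\|K^{u_i}_{q_i}\|_0^2\ge m^{-3N}e^{-\Psi_i}\,\|K^{u_{i-1}}_{q_{i-1}}\|_0^2 .
\end{equation}

\smallskip
{\em Part 3: first variation.} Fix $i$, and write $u=u_{i-1}$, $K=K^u$, $J=J_i$, $s=s_i$ and $\epsilon=m^{-N}$. Let $F$ be a unit vector of mode $q_i$. By \eqref{laplace} and the orthogonality of modes,
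\begin{equation}\label{layer}
\|K\|_J^2\ge m^{-C}e^{-I_{q_{i-1}}(s)}\|K_{q_{i-1}}\|_0^2,\qquad\|F\|_J^2\ge m^{-C}e^{-I_{q_i}(s)} .
\end{equation}
Put $H=(1+\mathcal T_u)^{-1}F$. The support of $u$ lies in $\{s\le t\le m\}$, and the density of $F$ is decreasing in $t$ for $t\ge t_{q_i}$. Therefore
$$\|H-F\|_0\le2\|\mathcal T_uF\|_0\le m^C\epsilon\|F\|_J .$$

Let $v$ be real and supported in $J$, with $\|v\|_{C^2}\le m^C\epsilon$. Then $\eta_v=(m-\Delta)v+O(m^C\epsilon^2)$, where $\Delta=\mathrm{tr}_{\omega_V}\ddb$. Applying the resolvent identity twice gives
$$\langle K^{u+v},F\rangle_0=\langle K,F\rangle_0-\langle\mathcal T_vK,H\rangle_0+\big\langle(1+\mathcal T_{u+v})^{-1}\mathcal T_vK,\mathcal T_vH\big\rangle_0 .$$
Put $\mathcal A(v)=\langle((m-\Delta)v)K,F\rangle_0$. Comparing $v$ with $-v$, we find
\begin{equation}\label{variation}
\max_\pm|\langle K^{u\pm v},F\rangle_0|\ge|\mathcal A(v)|-m^C\epsilon^2\|K\|_J\|F\|_J .
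\end{equation}

\smallskip
{\em Part 4: choice of $F$ and $v$.} By \eqref{start}, \eqref{cost}, \eqref{layer} and the earlier steps, $\|K\|_J^2\ge e^{-m^2}\|K\|_0^2$. For a mode $j>m^3$, comparison with $\{T/2<t<3T/4\}$ gives $\|K_j\|_J^2\le e^{-2m^2}\|K_j\|_0^2$. Hence some $j\le m^3$ satisfies $\|K_j\|_J^2\ge\|K\|_J^2/(2m^3)$.

Write $K_j=\alpha\,e^{-jt/2}\sigma(\xi)$, with $\sigma$ a unit vector of $\OO_j$. Since $\varrho_{q_i}\ge c$, some member $\sigma'$ of an orthonormal basis of $\OO_{q_i}$ is such that $\Theta=\sigma\bar\sigma'$ has $\|\Theta\|_{L^2(X)}\ge m^{-C}$. The Cauchy estimates give $\|\Theta\|_{C^k(X)}\le C_km^{C(k+1)}$. Take $F=\alpha'e^{-q_it/2}\sigma'$.

By \eqref{metric},
$$\Delta=t^2\big(\partial_t^2+\tfrac14\partial_\theta^2\big)+(1-n)t\partial_t+t\Delta_H,$$
where $\Delta_H$ is an operator on $X$ that commutes with the rotations. Let $b(t)$ be supported in $J$. By rotational symmetry, only $K_j$ contributes to $\mathcal A(b\bar\Theta)$. Moving $\Delta$ onto the function $t^mK_j\bar F$, we obtain
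$$\mathcal A(b\bar\Theta)=\alpha\bar\alpha'\int b(t)w(t)Q(t)\,dt,\qquad w(t)=t^{m'}e^{-(j+q_i)t/2}.$$
Here $Q$ is a quadratic polynomial, with leading coefficient
$$-\tfrac14\big((j+q_i)^2-(j-q_i)^2\big)\|\Theta\|^2_{L^2(X)}=-jq_i\|\Theta\|^2_{L^2(X)} .$$

Fix a nonzero $\chi_0\ge0$ in $C_c^\infty(-1,0)$, and put
$$\chi(t)=m^{-8}\chi_0(m^4(t-s)),\qquad b(t)=w(s)\chi''(t)/w(t).$$
Since $w$ is comparable to $w(s)$ on $J$, we have $|b^{(k)}|\le C_km^{4k}$. Two integrations by parts give
$$|\mathcal A(b\bar\Theta)|=2jq_i\,|\alpha\alpha'|\,w(s)\,\|\Theta\|^2_{L^2(X)}\int\chi\ \ge\ m^{-C}\|K\|_J\|F\|_J .$$
So the real or the imaginary part of $\epsilon b\bar\Theta$ is a function $v$ with $|\mathcal A(v)|\ge m^{-C}\epsilon\|K\|_J\|F\|_J$, and it has the required derivative bounds. If $N_0$ is large, \eqref{variation} and \eqref{layer} prove \eqref{step} for one of the choices $v_i=\pm v$.

\smallskip
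{\em Part 5: conclusion.} Take $u=u_L$. Apply \eqref{identity} with $U_{T/2}$ as the ambient manifold, and use \eqref{laplace} with $t_p=T$. This gives
$$\rho_{U_T}(x)-\rho_{U_{T/2}}(x)\ge\|K^u\|^2_{U_{T/2}\setminus U_T}\ge m^{-C}\|K^u_p\|_0^2 .$$
Since $u=0$ on $U_{T'}$, the proposition follows from \eqref{start}, \eqref{cost}, \eqref{step} and the bound
\[3NL\log m+\delta md\le3N\log m+7d\sqrt{Nm\log m}.\qedhere\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmsharp}}]
For each large $m$, let $u^{(m)}$ be given by Proposition \ref{propchain} with $N=\min\{\log m,A_m/7\}$. It is supported in $\{T_m<t<m\}$, where $T_m=m'/p_m\to\infty$. Each of its derivatives is $O(m^{-\infty})$. Choose $m_1<m_2<\cdots$ with $T_{m_{j+1}}>4m_j$, and put $u=\sum_ju^{(m_j)}$. This potential has order $\infty$. If $m_1$ is large, then $\omega\ge\frac12\omega_V$ is complete and has bounded Ricci curvature.

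Consider the power $m=m_j$. The earlier summands vanish on $U_{T_m/2}$. The later ones vanish near $x_m$, and they change the $L^2$ norms by a factor that tends to $1$ as $m_{j+1}\to\infty$. So, if the sequence grows fast enough, the inequality of Proposition \ref{propchain} holds for $u$ and every $m_j$, up to a factor $2$. The exponents $\Psi(T,T')$ for $u$ and for the zero potential differ by at most $1$. Since $\rho_M\le\rho_{U_{T/2}}$, the theorem follows.
\end{proof}

\subsection{Exactly hyperbolic cusps}
Here $u=0$, and we write $g_q(s)=s^{m'}e^{-qs}$. The first bound comes from a midpoint convexity identity, as in Zelditch's estimate for toric Bergman kernels \cite{zel2}.

\begin{proof}[\textbf{Proof of Theorem \ref{thmexact}}]
Both $M$ and $V/\Gamma$ contain $U=U_a$, and \eqref{collar2} holds with $T=a$ in each of them. Hence, for $x=(\xi,t)$,
\begin{equation}\label{exactdiff}
|\rho_M(x)-\rho_{V/\Gamma}(x)|\le Cm\,t^m\sum_{q\ge1}\varrho_q(\xi)e^{-qt}\frac{z_q}{Z_q(a)^2},\qquad z_q=\int_a^{(1+1/m)a}g_q(s)\,ds .
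\end{equation}
For all $s,s'>0$,
\begin{equation}\label{midpoint}
g_q(s)g_q(s')=\Big(\frac{4ss'}{(s+s')^2}\Big)^{m'}g_q\Big(\frac{s+s'}2\Big)^2 .
\end{equation}
Put $\theta=4a\tau/(a+\tau)^2$. For $s\ge\tau$ and $a\le s'\le(1+1/m)a$, the first factor on the right is at most $e\theta^{m'}$. Also $g_q(s)\le e\,g_q(s'')$ whenever $s/(1+1/m)\le s''\le s$, so $g_q\le CmZ_q(a)$ on $[(a+\tau)/2,\infty)$. Integrating \eqref{midpoint} over $s$ and $s'$, and using $\theta\ge c/m$, we get
$$z_qZ_q(\tau)\le m^C\theta^mZ_q(a)^2 .$$
So the right side of \eqref{exactdiff} is at most $m^C\theta^m\rho_{U_\tau}(x)$. Lemma \ref{lmmrough}, applied to $V/\Gamma$, now gives \eqref{exact1}.

Next let $\Gamma$ be trivial, $\LL_D^{-1}$ globally generated, and $t\ge2m$. We have
$$Z_q(0)=\frac{m'!}{q^{m'+1}},\qquad Z_q(a)\ge e^{-qa}Z_q(0),\qquad z_q\le Ca^{m'+1}e^{-qa}.$$
Since $q\le2^{q-1}$, we also have $\sum_qq^{2m}e^{-q(t-a)}\le Ce^{-t}$. Therefore $\rho_V(x)$ is comparable to $t^me^{-t}/m'!$, and the right side of \eqref{exactdiff} is at most $Cm\,t^me^{-t}a^{m'+1}/(m'!)^2$. This proves \eqref{exact2}.

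Finally let $M=U$, which carries the complete K\"ahler metric $\omega_V-\ddb\log(t-a)$. By \eqref{kernel}, for every $q$,
$$\rho_U(x)-\rho_V(x)\ge t^m\varrho_q(\xi)e^{-qt}Z_q(0)^{-2}\int_0^ag_q(s)\,ds .$$
The choice $q=1$ shows that \eqref{exact2} is attained up to a power of $m$. If $t$ is bounded, choose $q=\lceil2m'/(a+t)\rceil$. Then $\int_0^ag_q\ge m^{-C}g_q(a)$, and $Z_q(0)\le m^Cg_q(\frac{a+t}2)$ by \eqref{laplace}. By \eqref{midpoint}, the difference is at least $m^{-C}(4at/(a+t)^2)^m$. Since $\rho_V(x)\le m^C$ and $\tau=t+O(1/m)$, the bound \eqref{exact1} is attained up to a power of $m$ as well.
\end{proof}

\end{document}
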